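# $L^2$ cohomology on arbitrarily ramified coverings of a compact complex space

Claude

*Autonomous unpublished manuscript*

## Introduction.

Atiyah [A] showed that the index of an elliptic operator on a compact manifold is unchanged by lifting to a Galois covering, if dimensions are taken in the sense of von Neumann. Campana and Demailly [CD, 5.1] extended this to coherent sheaves on compact complex spaces: on an étale Galois covering, the $L^2$ cohomology groups are finitely presented and $\chi_{(2)}=\chi$. Eyssidieux [E1] built such a theory independently, and his finiteness theorem allows proper cocompact actions, that is, finite ramification.

We remove every restriction on the ramification. The covering is given only outside an analytic subset $A$ of the compact space $X$. This subset may have any singularities, and the local monodromy groups may be infinite and non-abelian. We prove that the $L^2$ cohomology of a coherent sheaf $\mathcal F$ is still finitely presented, and we compute its Euler characteristic (Theorem 5.1). If $X$ is smooth, $A=\sum D_j$ has simple normal crossings and $\mathcal F$ is locally free, the formula is
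$$\chi_{(2)}=\chi(X,\mathcal F)+\sum_Z\int_Z\operatorname{ch}(\mathcal F)\operatorname{td}(X)\int_{T_Z}\prod_{j\in J}\frac{e^{\theta_jD_j}-1}{D_j}\,d\theta .$$
Here $Z$ runs over the components of the intersections $\bigcap_{j\in J}D_j$, and $T_Z\subset[0,1)^J$ is the character group of the inertia group at $Z$. In general the formula is evaluated on a log resolution. The space $X$ may itself be singular along $A$, provided one works with forms of top degree.

For $A=\varnothing$ we recover the theorem of [CD], and for finite coverings of curves, Hurwitz's formula. The index is rational, and it is the limit of the normalized indices along a tower of finite branched coverings. We also compute the dimension of the Bergman space for a large class of coverings of affine manifolds.

When a meridian has infinite order, the exponents of the multivalued sections accumulate at the threshold of integrability. The $L^2$ sheaf then differs from Deligne's extension, and it changes under arbitrarily small perturbations of the weight. We therefore prove finiteness directly on $X$. The comparison with a resolution is made only modulo torsion modules, by an estimate with logarithmic loss (1.3 and 4.2).

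For coverings of open manifolds, Cheeger and Gromov [CG] treat the Euler number and the signature when the covering has bounded geometry. Todor, Chiose and Marinescu [TCM] obtain asymptotic lower bounds for $L^2$ sections, and Yeung [Y] studies certain quasi-projective towers. Jean [J] treats variations of Hodge structure on curves, with finite ramification. For the trivial covering, the $L^2$ cohomology of top-degree forms on a singular space was determined in [PS] and [R]. We borrow the canonical extension from Deligne [De], the expression of Chern classes by residues from [EV, Appendix B], and the idea of working modulo torsion from Dingoyan [Di] (see also [E2]). The finiteness argument is that of Cartan and Serre, adapted to coverings in [E1].

## § 1. $L^2$ norms near the branch locus.

**1.0. Conventions.** Let $X$ be a compact complex space, $A$ a nowhere dense closed analytic subset, $U=X\setminus A$, and $p:\widetilde U\to U$ an étale Galois covering with countable group $\Gamma$. For $V\subset X$ put $\widetilde V=p^{-1}(V\setminus A)$. We treat two situations together.

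- **(I)** $X$ is smooth at the points of $A$. Elsewhere it is arbitrary, possibly non-reduced.
- **(II)** $X$ is reduced and pure-dimensional, and $X_{\rm sing}\subset A$.

The last inclusion can always be achieved by enlarging $A$. We write $n$ for the local dimension of $X$.

We allow a weight $\varphi$, continuous on $U$, which near each point of $A$ has the form $c\log\sum|g_l|^2+O(1)$. Here $c\ge0$ is fixed and the $g_l$ generate a fixed coherent ideal $\mathfrak a$ with zeros in $A$. The main case is $\varphi=0$.

By Hironaka's theorem there is a finite composition of blow-ups $\mu:Y\to X$, with centres above $A$, such that $Y$ is smooth along $D=\mu^{-1}(A)$, the set $D=\sum D_j$ is a simple normal crossing divisor, and $\mathfrak a\mathcal O_Y$ is invertible. We identify $Y\setminus D$ with $U$. Locally $\varphi=\sum c_j\log|t_j|^2+O(1)$, where $t_j$ is an equation of $D_j$. Let $M$ be the line bundle $K_{Y/X}$ in situation (I) and $K_Y$ in situation (II).

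Let $N$ be the von Neumann algebra of $\Gamma$, $\tau$ its trace, and $\ell^2=\ell^2(\Gamma)$. Monodromy acts on $\ell^2$ from the left. The deck group acts from the right, and this makes all our spaces of sections right $N$-modules. The terms *finitely presented*, *$\Gamma$-compact* and *torsion* are defined in § 6.

**1.1. Residues.** Let $\Delta_r=\{|t_j|<r\}$, $r<1$, be a coordinate polydisc of $Y$ in which $D=\{t_1\cdots t_k=0\}$, with $k\ge0$. The meridians give commuting elements $\gamma_1,\dots,\gamma_k$ of $\Gamma$. Borel functional calculus gives commuting self-adjoint $R_j\in N$ with
$$\gamma_j=e^{-2\pi iR_j},$$
normalized so that the spectral measure of $S_j=R_j+c_j$ is carried by $[0,1)$. For $j>k$ put $R_j=S_j=0$ and $c_j=0$.

A function on $p^{-1}(\Delta_r\setminus D)$ that is square summable on the fibres is a multivalued map $u$ into $\ell^2$, multiplied by $\gamma_j$ when $t_j$ turns around $0$. Thus $u=t^{-R}v$, where $t^{-R}=\prod t_j^{-R_j}$ and $v$ is single-valued. Set
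$$\|u\|_r^2=\int_{\Delta_r}\|u(t)\|^2\prod|t_j|^{-2c_j}\,d\lambda=\int_{\Delta_r}\Big\|\prod|t_j|^{-S_j}v(t)\Big\|^2d\lambda .$$

**1.2. Proposition.** *If $u$ is holomorphic and $\|u\|_r<\infty$, then $v=\sum_{\nu\in\mathbb N^n}v_\nu t^\nu$ is holomorphic on $\Delta_r$, and*
$$\|u\|_r^2=\pi^n\sum_\nu\Big\|\prod_j\frac{r^{\nu_j+1-S_j}}{(\nu_j+1-S_j)^{1/2}}\;v_\nu\Big\|^2 .$$
*In particular each $v_\nu$ depends continuously on $u$. If $v_\nu=0$ for $|\nu|<m$, then $\|u\|_{r/2}\le2^{-m}\|u\|_r$.*

**Proof.** By the mean value inequality, $v$ is a holomorphic map from $\Delta_r\setminus D$ to $\ell^2$. Expand it in a Laurent series and apply Parseval's formula on each torus $|t_j|=\rho_j$. The spectral theorem reduces the computation to the integrals $\int_0^r\rho^{2(\nu_j-s)+1}d\rho$, with $0\le s<1$. These diverge if $\nu_j<0$, and otherwise give the stated factors. ∎

The operator $(1-S_j)^{-1/2}$ is unbounded when $\gamma_j$ has infinite order. Holomorphy of $v$ then does not imply that $u$ is square integrable. The next lemma replaces this converse.

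**1.3. Lemma.** *Let $v$ be holomorphic near $\overline\Delta_r$ and $u=t^{-R}v$. There is an injective $a\in N$ such that*
$$\int_{\Delta_r}\|u(t)\,a\|^2\prod_j|t_j|^{-2c_j}\big(1+\log^2|t_j|\big)\,d\lambda<\infty .$$

**Proof.** The distribution of $S_j$ under $\tau$ is uniform on $[0,1)$ if $\gamma_j$ has infinite order, and has finite support in $[0,1)$ otherwise. So the spectral projection $E_\varepsilon$ of $\{\max_jS_j>1-\varepsilon\}$ has trace at most $C\varepsilon$.

For $m\ge1$ put $\varepsilon(m,\nu)=m^{-1}(1+|\nu|)^{-n-1}$, and let $q_{m,\nu}$ be the right support of $E_{\varepsilon(m,\nu)}v_\nu$. The left and right supports of a vector of $\ell^2$ are equivalent projections, so $\tau(q_{m,\nu})\le C\varepsilon(m,\nu)$. The projection $e_m=1-\bigvee_\nu q_{m,\nu}$ therefore satisfies
$$\tau(e_m)\ge1-C'/m,\qquad E_{\varepsilon(m,\nu)}\,v_\nu e_m=0\quad\text{for all }\nu .$$
For $\beta>0$ we have $\int_0^r\rho^{2\beta-1}(1+\log^2\rho)\,d\rho\le C_r\,r^{2\beta}\max(1,\beta^{-3})$. Computing as in 1.2, the integral of the lemma for $ue_m$ is at most
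$$C''\sum_\nu\varepsilon(m,\nu)^{-3n}\,r^{2|\nu|}\|v_\nu\|^2 .$$
This is finite, because $r^{|\nu|}\|v_\nu\|$ decays exponentially. Take $a=\sum\delta_me_m$, with $\delta_m>0$ decreasing fast enough for convergence both in $N$ and in the weighted norm. Since $\tau(e_m)\to1$, the positive element $a$ is injective. ∎

## § 2. Ramified $L^2$ direct image.

**2.0. The étale case.** On any complex space, let $\mathcal O\langle\ell^2\rangle$ be the $L^2$ direct image of the structure sheaf of the trivial $\Gamma$-covering. Its sections on $V$ form the space $\mathcal O(V)\widehat\otimes\ell^2$. We use the following properties ([CD, 2.6, 2.7, 3.3, 3.6], [E1]).

- (a) It is flat over $\mathcal O$.
- (b) It has no higher cohomology on Stein open sets.
- (c) For $g$ proper and $\mathcal G$ coherent, the natural map $R^qg_*\mathcal G\otimes\mathcal O\langle\ell^2\rangle\to R^qg_*(\mathcal G\otimes\mathcal O\langle\ell^2\rangle)$ is an isomorphism.

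The sheaf $p_{*(2)}\mathcal O_{\widetilde U}$ of [CD] is locally isomorphic to $\mathcal O\langle\ell^2\rangle$ on $U$.

**2.1. Definition.** *The $L^2$ direct image $\mathcal P$ is the following sheaf on $X$.*

*In situation* (I), *it equals $p_{*(2)}\mathcal O_{\widetilde U}$ on $U$. Its sections on a smooth open set $V$ are the holomorphic functions $u$ on $\widetilde V$ with $\int_{\widetilde K}|u|^2e^{-\varphi}\,p^*dV<\infty$ for every compact $K\subset V$, where $dV$ is a smooth volume form on $V$.*

*In situation* (II), *its sections on $V$ are the holomorphic $n$-forms $u$ on $\widetilde V$ with $\int_{\widetilde K}i^{n^2}u\wedge\bar u\,e^{-\varphi}<\infty$ for every compact $K\subset V$.*

Near a point of $A$, multiplication by a generator of $K_X$ reduces (I) to (II). Call a Stein open set *small* if it is relatively compact in a chart of one of two kinds:

1. a chart disjoint from $A$ over which $p$ is trivial;
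2. a chart in which (II) holds and $A$ and $\mathfrak a$ are given by finitely many equations.

For $V$ small, $\mathcal P(V)$ is a Fréchet space.

**2.2. Proposition.** *If $V'\Subset V$ are small, the restriction map factors as $\mathcal P(V)\to H\to H'\to\mathcal P(V')$, where the maps are continuous and $N$-linear, and $H\to H'$ is a $\Gamma$-compact morphism of Hilbert $\Gamma$-modules.*

**Proof.** In a chart of the first kind, $\mathcal O(V)\to\mathcal O(V')$ is a nuclear map of nuclear spaces. It factors through a compact operator between Hilbert spaces, and we tensor with $\ell^2$.

In a chart of the second kind, choose $V'\Subset V''\Subset V$. Let $H$ and $H'$ be the spaces of holomorphic $n$-forms on $\widetilde V''$ and $\widetilde V'$ that are square integrable against $e^{-\varphi}$. Their norms can be computed on $Y$. Cover $\mu^{-1}(\overline{V'})$ by finitely many polydiscs $\Delta_{r/2}$ as in 1.1, with $\Delta_r\Subset\mu^{-1}(V'')$. The coefficients $v_\nu$, $|\nu|<m$, in all these polydiscs define a morphism from $H$ to a finite sum of copies of $\ell^2$. By 1.2, the restriction $H\to H'$ has norm at most $C2^{-m}$ on its kernel. ∎

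**2.3. The canonical extension.** Let $\mathcal V$ be the sheaf on $Y$ that equals $p_{*(2)}\mathcal O_{\widetilde U}$ on $U$, and whose sections near $D$ are the $t^{-R}v$ with $v$ holomorphic. If $w$ is an invertible holomorphic function, then $w^{R_j}$ is locally a holomorphic map into the invertible elements of $N$. Hence $\mathcal V$ does not depend on the coordinates, and it is the sheaf of sections of a holomorphic bundle with fibre $\ell^2$ and transition functions in $N^\times$. It is flat over $\mathcal O_Y$ by 2.0(a). By 1.2 there is an inclusion
$$\mathcal P\subset\mu_*(M\otimes\mathcal V),$$
which is an equality on $U$.

**2.4. The ramification class.** Let $Z$ be a connected component of $\bigcap_{j\in J}D_j$, with $J\ne\varnothing$. The meridians near a point of $Z$ define a homomorphism $\mathbb Z^J\to\Gamma$ up to conjugation. Its kernel $\Lambda_Z$ does not depend on the point. Let $T_Z\subset(\mathbb R/\mathbb Z)^J$ be the annihilator of $\Lambda_Z$, with its Haar probability measure $d\theta$. We represent the coordinate $\theta_j$ in $[-c_j,1-c_j)$. With $\iota_Z:Z\to Y$ the inclusion, set
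$$\operatorname{ch}_p=1+\sum_Z\iota_{Z*}\int_{T_Z}\prod_{j\in J}\frac{e^{\theta_jD_j}-1}{D_j}\,d\theta\ \in H^{2*}(Y,\mathbb R).$$
Each quotient is a power series in $c_1(\mathcal O(D_j))$. The Gysin map $\iota_{Z*}$ is defined because $Y$ is smooth along $Z$.

If $c\in\mathbb Q$, this class is rational. Indeed $T_Z$ is then represented by finitely many rational polytopes, on which $d\theta$ is a rational multiple of the lattice-normalized Lebesgue measure.

**2.5. Proposition.** *The bundle $\mathcal V$ has a smooth $N$-valued hermitian metric, flat outside a small neighbourhood of $D$, whose Chern character form $\tau\exp(\frac i{2\pi}\Theta)$ represents $\operatorname{ch}_p$.*

**Proof.** Near each point of $D_j$, the operator $R_j$ is a canonically defined flat endomorphism of $\mathcal V|_U$. It is therefore defined on $W_j\setminus D$ for some neighbourhood $W_j$ of $D_j$. Shrink the $W_j$ so that each $\bigcap_{j\in J}W_j$ lies in a disjoint union of small connected neighbourhoods of the corresponding components $Z$. On these neighbourhoods the $R_j$, $j\in J$, commute and have constant joint distribution. For $m\in\mathbb Z^J$,
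$$\tau\big(e^{-2\pi i\sum m_jR_j}\big)=\tau\Big(\prod\gamma_j^{m_j}\Big)=\mathbf 1_{\Lambda_Z}(m),$$
so this distribution is the measure $d\theta$ on $T_Z$.

Let $\sigma_j$ be the canonical section of $\mathcal O(D_j)$. Choose a metric with $|\sigma_j|=1$ outside a compact subset of $W_j$. Its Chern form $\eta_j$ is a Thom form for $D_j$. Give $\mathcal V$ the norm $\|\prod|\sigma_j|^{R_j}u\|$. In the frame $t^{-R}$, the factor $|\sigma_j|^{R_j}$ becomes $(|\sigma_j|/|t_j|)^{R_j}$. So the metric is smooth and nondegenerate, and $\frac i{2\pi}\Theta=\sum R_j\eta_j$. Hence
$$\tau\exp\Big(\frac i{2\pi}\Theta\Big)=\sum_J\tau\prod_{j\in J}\big(e^{R_j\eta_j}-1\big).$$
For $J\neq\varnothing$, the term of index $J$ is supported near the components $Z$ of $\bigcap_{j\in J}D_j$. Near $Z$ it equals
$$\prod_{j\in J}\eta_j\wedge\int_{T_Z}\prod_{j\in J}\frac{e^{\theta_j\eta_j}-1}{\eta_j}\,d\theta ,$$
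and $\prod_{j\in J}\eta_j$ is there a Thom form for $Z$. ∎

## § 3. Cohomology of the covering.

**3.1. Definition.** *For a coherent sheaf $\mathcal F$ on $X$ and $q\in\mathbb Z$, put*
$$H^q_{(2)}(\widetilde U,\mathcal F)=\mathbb H^q\big(X,\mathcal F\otimes^L_{\mathcal O_X}\mathcal P\big),$$
*and let $h^q_{(2)}(\widetilde U,\mathcal F)$ be its $\Gamma$-dimension.*

Short exact sequences of coherent sheaves give long exact sequences of these groups. The tensor product is the ordinary one on $U$ and wherever $\mathcal F$ is locally free. In particular, for $A=\varnothing$ in situation (I), these are the groups of [CD]. In general the product must be derived, since $\mathcal P$ need not be flat. Already for a finite cyclic covering, its local summands are multiplier ideals of the branch divisor.

**3.2. The $L^2$ estimate.** We use the following form of [D, Théorème 4.1]. Let $W$ be an $n$-dimensional manifold admitting a complete Kähler metric, and let $\omega$ be any Kähler metric on $W$. Let $L$ be a hermitian line bundle with $i\Theta(L)\ge\lambda\omega$, where $\lambda$ is a positive continuous function. If $f$ is a $\bar\partial$-closed $L$-valued $(n,q)$-form with $q\ge1$ and $\int\lambda^{-1}|f|^2dV_\omega<\infty$, then $f=\bar\partial u$ with
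$$\int|u|^2dV_\omega\le\int\lambda^{-1}|f|^2dV_\omega .$$

This applies to $W=\widetilde V$ when $V$ is small of the second kind. Indeed, let $z$ be the coordinates of the chart, $\rho\ge0$ a smooth plurisubharmonic exhaustion of $V$, and $a_l$ equations of $A$ with $\sum|a_l|^2<1/e$. Then
$$i\partial\bar\partial\Big(|z|^2+\rho^2-\log\big(-\log\textstyle\sum|a_l|^2\big)\Big)$$
is a complete Kähler metric on $V\setminus A$, and it lifts to one on $\widetilde V$.

In situation (II), fix a hermitian metric on $X$, locally induced from a smooth ambient space. Let $\mathcal L^q(V)$ be the space of $(n,q)$-forms $u$ on $\widetilde V$ such that $u$ and $\bar\partial u$ are square integrable against $e^{-\varphi}$ above the compact subsets of $V$.

**3.3. Proposition** (Dolbeault resolution). *Wherever* (II) *holds, $(\mathcal L^\bullet,\bar\partial)$ is a fine resolution of $\mathcal P$. In both situations, $H^q(V,\mathcal P)=0$ for $V$ small and $q>0$.*

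**Proof.** The $\mathcal L^q$ are modules over the smooth functions on $X$, and $\mathcal P$ is the kernel of $\bar\partial$ on $\mathcal L^0$. Let $V$ be small of the second kind. Up to equivalence of norms we may take $\omega=i\partial\bar\partial|z|^2$ and $\varphi=c\log\sum|g_l|^2$. A closed form in $\mathcal L^q(V)$ is globally square integrable for the weight $\varphi+|z|^2+\kappa\circ\rho$, if $\kappa$ is convex and increases fast enough. For $q\ge1$ it is therefore exact, by 3.2. Sets of the first kind are covered by 2.0(b). ∎

Thus in situation (II), for a vector bundle $\mathcal F$, the group $H^q_{(2)}(\widetilde U,\mathcal F)$ is the unreduced $L^2$ Dolbeault cohomology of $\widetilde U$ in bidegree $(n,q)$. The metric is the one lifted from $X$, which is in general incomplete.

**3.4. A Čech complex.** Cover $X$ by finitely many sets $V_l(1)$, where the $V_l(r)$, $1\le r\le3$, are small traces of concentric balls in charts. For a nonempty set $\alpha$ of indices put $V_\alpha=\bigcap_{l\in\alpha}V_l$.

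We recall a construction of Forster and Knorr [FK]. Consider a system of coherent sheaves $\mathcal G_\alpha$ on the $V_\alpha$, with compatible maps $\mathcal G_\alpha|_{V_\beta}\to\mathcal G_\beta$ for $\alpha\subset\beta$. After an arbitrarily small decrease of $r$, Cartan's Theorem A gives surjections $\mathcal O^{m_\alpha}\to\mathcal G_\alpha$. They define a surjection of systems $\bigoplus_{\alpha\subset\beta}\mathcal O^{m_\alpha}\to\mathcal G_\beta$.

Apply this to the system $\mathcal F|_{V_\beta}$, then to the kernel, and so on, keeping $r>2$. We obtain compatible resolutions $\mathcal E_\beta^\bullet\to\mathcal F|_{V_\beta(2)}$ by free sheaves of finite rank. For $1\le r\le2$ form the total alternating Čech complex
$$C^q(r)=\bigoplus_\beta\big(\mathcal E_\beta^{\,q+1-|\beta|}\otimes\mathcal P\big)\big(V_\beta(r)\big).$$
Each term is a finite sum of spaces $\mathcal P(V_\beta(r))$, and the differential is continuous.

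This complex computes $H^\bullet_{(2)}(\widetilde U,\mathcal F)$, compatibly with restriction in $r$. To see this, let $\mathcal Q\to\mathcal P$ be an $N$-linear resolution by $\mathcal O_X$-flat sheaves. The maps
$$\mathcal E_\beta\otimes\mathcal P\leftarrow\mathcal E_\beta\otimes\mathcal Q\to(\mathcal F\otimes\mathcal Q)|_{V_\beta}$$
are quasi-isomorphisms of systems. The terms of the first complex are acyclic on $V_\beta(r)$ by 3.3, and $X$ has finite cohomological dimension. The assertion follows.

## § 4. Two vanishing theorems.

**4.1. Theorem** (of Nadel type). *In situation* (II), *let $X$ be projective, with Fubini–Study form $\omega$. Let $L$ be a smooth hermitian line bundle on $X$. Suppose that $\varphi$ is smooth on $U$ and that $i\Theta(L)+i\partial\bar\partial\varphi\ge\varepsilon\omega$ there, for some $\varepsilon>0$. Then $H^q_{(2)}(\widetilde U,L)=0$ for $q\ge1$.*

**Proof.** The quasi-projective manifold $U$ has a complete Kähler metric, so $\widetilde U$ has one. Apply 3.3 and 3.2. ∎

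**4.2. Theorem** (Grauert–Riemenschneider modulo torsion). *The stalks of $\mu_*(M\otimes\mathcal V)/\mathcal P$, and those of $R^q\mu_*(M\otimes\mathcal V)$ for $q\ge1$, are torsion $N$-modules.*

**Proof.** These sheaves vanish on $U$. Near a point $x\in A$ we may assume that we are in situation (II), that $M=K_Y$, and that $\varphi=c\log\sum|g_l|^2$.

Since $\mu$ is a composition of blow-ups, there is an effective divisor $B$, supported in $D$, such that $\mathcal O(-B)$ is $\mu$-ample. Above a neighbourhood of $x$, this bundle has a metric whose curvature is a Kähler form $\omega$ on $Y$. Put $\psi=\log|\sigma_B|^2$ for the dual metric. After shrinking and rescaling,
$$\psi\le-1,\qquad i\partial\bar\partial\psi=\omega\ \text{ off }D,\qquad \psi^2\le C\prod\big(1+\log^2|t_j|\big)\ \text{ locally}.$$

Represent an element of $R^q\mu_*(K_Y\otimes\mathcal V)_x$, $q\ge0$, by a Čech cocycle $(u_\alpha)$ on a finite open cover of a neighbourhood of $\mu^{-1}(x)$. Shrink the cover, and cover the closure of each intersection by finitely many polydiscs. By 1.3 and the common multiple property of 6.3, there is a single injective $a\in N$ such that every $u_\alpha a$ is square integrable against $\psi^2e^{-\varphi}$. For $q=0$ this proves the theorem.

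Let $q\ge1$, and let $\mathcal P_Y\subset K_Y\otimes\mathcal V$ be the sheaf 2.1(II) of $(Y,D)$. Then $(u_\alpha a)$ is a cocycle of $\mathcal P_Y$. A smooth partition of unity on $Y$ gives a Dolbeault representative $f$ with
$$\int_{\widetilde V}\psi^2|f|_\omega^2\,e^{-\varphi}dV_\omega<\infty,$$
where $V$ is a small neighbourhood of $x$. The function $-1/\psi$ takes its values in $(0,1]$. Since $s\mapsto-1/s$ is convex and increasing for $s<0$,
$$i\partial\bar\partial(\varphi-1/\psi)\ge\psi^{-2}\omega .$$
Apply 3.2 with this weight and $\lambda=\psi^{-2}$. We get $f=\bar\partial u$ on $\widetilde V$, with $\int|u|_\omega^2e^{-\varphi}dV_\omega<\infty$. By 3.3 applied on $Y$, the class of $(u_\alpha a)$ vanishes in $H^q(\mu^{-1}V,\mathcal P_Y)$. It therefore vanishes in $H^q(\mu^{-1}V,K_Y\otimes\mathcal V)$, so $a$ kills the given element. ∎

Say that $\mathcal F$ is *perfect along $A$* if it has a finite free resolution near each point of $A$. In situation (I), every coherent sheaf is perfect along $A$.

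**4.3. Corollary.** *If $\mathcal F$ is perfect along $A$ and $\mathcal G=M\otimes L\mu^*\mathcal F$, then for every $q$*
$$h^q_{(2)}(\widetilde U,\mathcal F)=\dim_\Gamma\mathbb H^q(Y,\mathcal G\otimes\mathcal V).$$

**Proof.** By 4.2, the cone of $\mathcal P\to R\mu_*(M\otimes\mathcal V)$ is bounded, and its cohomology sheaves are torsion and supported on $A$. These properties survive the derived tensor product with $\mathcal F$. The projection formula identifies $\mathcal F\otimes^LR\mu_*(M\otimes\mathcal V)$ with $R\mu_*(\mathcal G\otimes\mathcal V)$. It applies because $\mathcal F$ is perfect near $A$ and $\mu$ is an isomorphism elsewhere. By 6.4, the hypercohomology of the resulting cone has dimension zero. ∎

## § 5. Finiteness and the index formula.

**5.0.** We use Levy's Riemann–Roch theorem [Le]. It assigns to each coherent sheaf $\mathcal G$ on a compact complex space $Y$ a class $\operatorname{Td}(\mathcal G)\in H_{2*}(Y,\mathbb Q)$. This assignment is additive and commutes with derived direct images. For a vector bundle on a manifold it gives $\operatorname{ch}(\mathcal G)\operatorname{td}(Y)\cap[Y]$. It extends to bounded complexes by additivity, and $\langle1,\operatorname{Td}(\mathcal G)\rangle=\chi(Y,\mathcal G)$.

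**5.1. Theorem.** *Let $X$, $A$, $p$, $\varphi$ be as in 1.0, and let $\mathcal F$ be a coherent sheaf on $X$.*

(a) *For every $q$, the $\Gamma$-module $H^q_{(2)}(\widetilde U,\mathcal F)$ is finitely presented. In particular $h^q_{(2)}(\widetilde U,\mathcal F)<\infty$.*

(b) *Suppose that $\mathcal F$ is perfect along $A$, which is automatic in situation* (I). *Then only finitely many of these groups are nonzero, and*
$$\chi_{(2)}(\widetilde U,\mathcal F):=\sum_q(-1)^qh^q_{(2)}(\widetilde U,\mathcal F)=\big\langle\operatorname{ch}_p,\ \operatorname{Td}(M\otimes L\mu^*\mathcal F)\big\rangle .$$
*The term $1$ of $\operatorname{ch}_p$ contributes $\chi(X,\mathcal F)$ in situation* (I), *and $\chi(X,\mathcal F\otimes^L\mu_*K_Y)$ in situation* (II). *The index depends on the covering only through the lattices $\Lambda_Z$. It is rational if $c\in\mathbb Q$, in particular if $\varphi=0$.*

**Proof.** For (a), apply 6.2 to the restriction maps $C^\bullet(2)\to C^\bullet(3/2)\to C^\bullet(1)$. They are quasi-isomorphisms by 3.4, and they have the required factorizations by 2.2.

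In (b), the complex $\mathcal F\otimes^L\mathcal P$ is bounded, which gives the first assertion. We prove the formula in three steps.

*Step 1. Vector bundles on manifolds.* Let $g:Y'\to Y$ be holomorphic, with $Y'$ a compact manifold, and let $E$ be a holomorphic vector bundle on $Y'$. Write $g^*\mathcal V$ for the pulled-back Hilbert bundle. The cohomology of $E\otimes g^*\mathcal V$ is computed by its smooth Dolbeault complex, which is elliptic over $N$.

The spectral projection of the Laplacian for $[0,1]$ is smoothing and has finite $\Gamma$-trace [BFKM, § 2]. The complementary subcomplex is acyclic. So each cohomology group has the same finite dimension as the corresponding space of harmonic forms.

The index theorem of Mishchenko and Fomenko [MF], in the tracial form of [S, §§ 6–7], applies to every smooth bundle of finitely generated projective $N$-modules, flat or not. It gives the alternating sum of these dimensions as $\int_{Y'}\operatorname{ch}(E)\operatorname{td}(Y')\,\tau\exp(\frac i{2\pi}g^*\Theta)$. By 2.5,
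$$\sum_q(-1)^q\dim_\Gamma H^q(Y',E\otimes g^*\mathcal V)=\langle\operatorname{ch}_p,\ g_*\operatorname{Td}(E)\rangle .$$

*Step 2. Coherent sheaves on $Y$.* We claim that for every coherent $\mathcal G$ the dimensions below are finite and
$$\sum_q(-1)^q\dim_\Gamma H^q(Y,\mathcal G\otimes\mathcal V)=\langle\operatorname{ch}_p,\operatorname{Td}(\mathcal G)\rangle .$$
We follow the dévissage of [CD], by induction on the dimension of the support. Since $\mathcal V$ is flat, the claim for two terms of a short exact sequence implies it for the third. We may therefore assume that $\mathcal G$ is a sheaf on a reduced irreducible subspace $Y_0$, with support $Y_0$.

Choose a resolution $g:Y'\to Y_0$ such that the quotient $E$ of $g^*\mathcal G$ by its $\mathcal O_{Y'}$-torsion is locally free. The kernel and cokernel of $\mathcal G\to g_*E$, and the sheaves $R^bg_*E$ for $b>0$, have supports of smaller dimension. By 2.0(c) there is a spectral sequence
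$$H^a(Y,R^bg_*E\otimes\mathcal V)\Longrightarrow H^{a+b}(Y',E\otimes g^*\mathcal V).$$
Also $g_*\operatorname{Td}(E)=\sum(-1)^b\operatorname{Td}(R^bg_*E)$. Step 1 and the induction hypothesis give the claim for $g_*E$, hence for $\mathcal G$.

*Step 3. Return to $X$.* Apply Step 2 to the cohomology sheaves of the bounded complex $M\otimes L\mu^*\mathcal F$. The hypercohomology spectral sequence and 4.3 give the formula. Taking $\Gamma=\{1\}$ and $\varphi=0$ identifies the contribution of the term $1$, since $\mathcal P$ is then $\mathcal O_X$ or $\mu_*K_Y$. The last two assertions follow from 2.4. ∎

**5.2. Examples.** Let $X=Y$ be smooth and $\varphi=0$, in situation (I).

(a) Let $X$ be a curve, and let the meridians have orders $m_j\le\infty$. Then
$$\chi_{(2)}(\widetilde U,\mathcal F)=\chi(X,\mathcal F)+\frac{\operatorname{rk}\mathcal F}2\sum_j\Big(1-\frac1{m_j}\Big).$$

(b) Suppose all the $\Lambda_Z$ are zero. Then $\operatorname{ch}_p=\prod(e^{D_j}-1)/D_j$, and for a vector bundle $E$ we find a logarithmic Chern number:
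$$\chi_{(2)}(\widetilde U,K_X\otimes E)=\int_X\operatorname{ch}(E)\,e^{K_X+D}\operatorname{td}\big(T_X(-\log D)\big).$$

(c) Let $X$ be a surface and $\Gamma$ torsion-free, with no trivial meridian. At a crossing point $z$ the two meridians either generate $\mathbb Z^2$, and we put $\epsilon_z=0$, or are $\gamma^a,\gamma^b$ with $a,b$ coprime, and we put $\epsilon_z=1/(12ab)$. The classical identity $\int_0^1\{ax\}\{bx\}\,dx=\frac14+\frac1{12ab}$ gives
$$\chi_{(2)}(\widetilde U,K_X)=\chi(X,\mathcal O_X)+\frac14K_X\cdot D+\frac16\sum_jD_j^2+\sum_z\Big(\frac14+\epsilon_z\Big).$$
So the index sees the relations between the meridians as well as their orders.

**5.3. Corollary.** *In situation* (II) *with $\varphi=0$, let $(\Gamma_l)$ be a decreasing sequence of normal subgroups of finite index, with trivial intersection. Let $\pi_l:X_l\to X$ be a resolution of the finite branched covering extending $\widetilde U/\Gamma_l$. For every vector bundle $E$ on $X$,*
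$$\frac{\chi(X_l,K_{X_l}\otimes\pi_l^*E)}{[\Gamma:\Gamma_l]}\longrightarrow\chi_{(2)}(\widetilde U,E).$$
*If $E$ is an ample line bundle, the same holds with $h^0$ in place of $\chi$.*

**Proof.** The sheaf $\mathcal P$ of the $l$-th covering is $\pi_{l*}K_{X_l}$, and the higher direct images vanish by the usual Grauert–Riemenschneider theorem. So the left side is the index of 5.1 for the group $\Gamma/\Gamma_l$.

The corresponding lattices decrease to $\Lambda_Z$. Their annihilators lie in $T_Z$, and their Haar measures converge weakly to $d\theta$, as one sees on Fourier coefficients. Each function $\theta_j:T_Z\to[0,1)$ is either locally constant or discontinuous only on a null set. Hence the classes 2.4 converge. The last assertion follows from 4.1. ∎

**5.4. Corollary.** *Let $X$ be a projective manifold, and let $A=D$ be a simple normal crossing divisor which is the support of an effective ample divisor $B=\sum b_jD_j$. Suppose that every meridian has infinite order. Then the space of square integrable holomorphic $n$-forms on $\widetilde U$ has the rational $\Gamma$-dimension*
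$$\int_Xe^{K_X}\operatorname{td}(X)\operatorname{ch}_p,$$
*where $\operatorname{ch}_p$ is formed with $\varphi=0$.*

**Proof.** We work in situation (II) with $Y=X$. Let $\mathcal V$ and $R_j$ correspond to $\varphi=0$. For small rational $\varepsilon>0$, define $\mathcal V_\varepsilon\subset\mathcal V(D)$ by requiring that $v_\nu$ lie in the spectral subspace $\{R_j<\varepsilon b_j\}$ whenever $\nu_j=-1$. This is $\mathcal O(D)$ tensored with the canonical extension for the weight $\sum(1-\varepsilon b_j)\log|\sigma_j|^2$.

Choose the metrics so that $\mathcal O(B)$ has positive curvature. Then 4.1 applies to this weight and to $L=\mathcal O(D)$. By 4.3 and 5.1, the dimension of $H^0(X,K_X\otimes\mathcal V_\varepsilon)$ is the integral of $e^{K_X}\operatorname{td}(X)$ against the Chern character of $\mathcal V_\varepsilon$. That character is computed as in 2.5, with $R_j$ replaced by $R_j+\mathbf 1_{\{R_j<\varepsilon b_j\}}$. The added projection has trace $\varepsilon b_j$, so the dimension tends to the stated number.

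As $\varepsilon\downarrow0$, these spaces form a decreasing family of closed submodules of the Hilbert module $H^0(X,K_X\otimes\mathcal V(D))$. Their intersection is $H^0(X,K_X\otimes\mathcal V)$, because $\ker R_j=0$. We conclude by normality of the trace and by 4.3 in degree $0$. ∎

**5.5. Remarks.** The set $A$ cannot be allowed to be merely closed and countable. The double covering $w^2=\sin\pi z$ of $\mathbb P^1\setminus(\mathbb Z\cup\{\infty\})$ has infinite genus, so its square integrable holomorphic $1$-forms span a space of infinite dimension.

If one can take $Y=X$, the sheaves $\mathcal Tor_q(\mathcal F,\mathcal P)$, $q>0$, are torsion by 4.2. The ordinary tensor product then gives the same dimensions as the derived one. For general $A$ and $\mathcal F$ not locally free, we do not know whether the cohomology of the ordinary tensor product has finite dimension.

## § 6. Appendix: compact morphisms and torsion modules.

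**6.1. Definitions.** A *Hilbert $\Gamma$-module* is a closed invariant subspace of a Hilbert sum of copies of $\ell^2$. It has *finite type* if finitely many copies suffice. Morphisms are bounded equivariant maps, and they are $N$-linear. By polar decomposition, a Hilbert module that injects into one of finite type has finite type.

As in [CD, 6.5], a module is *finitely presented* if it is the algebraic cokernel of a morphism of Hilbert modules of finite type. A morphism $T:H\to H'$ is *$\Gamma$-compact* if, for each $\varepsilon>0$, it has norm at most $\varepsilon$ on the kernel of some morphism from $H$ to a module of finite type.

We write $\dim_\Gamma$ for Lück's dimension [Lü, Chapter 6]. It is defined for all $N$-modules, is additive in exact sequences, and equals the von Neumann dimension on Hilbert modules. For a finitely presented module it is therefore the dimension of the separated quotient, as in [CD].

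**6.2. Proposition.** *Let $C_0\to C_1\to C_2$ be continuous quasi-isomorphisms of complexes of Fréchet $N$-modules. Suppose that in each degree both maps factor, by continuous $N$-linear maps, through $\Gamma$-compact morphisms of Hilbert modules. Then each $H^q(C_1)$ is finitely presented.*

**Proof.** Write $\delta$ for the differentials. Take factorizations
$$C_0^q\to H_0\xrightarrow{\,T\,}H_1\to C_1^q,\qquad C_1^{q-1}\to H_2\to C_2^{q-1},$$
with $T$ being $\Gamma$-compact. Let $Z_1\subset H_1$ be the preimage of the cocycles, and put $Z_0=T^{-1}Z_1$. Let $R\subset Z_1\oplus H_2$ consist of the pairs $(x,y)$ whose images in $C_2$ satisfy $x=\delta y$. These three submodules are closed.

Since $C_1\to C_2$ is injective on cohomology, the kernel of $Z_1\to H^q(C_1)$ is $\mathrm{pr}_1R$. Since $C_0\to C_1$ is surjective on cohomology, $Z_0\to H^q(C_1)$ is onto. Hence
$$T+\mathrm{pr}_1:Z_0\oplus R\to Z_1$$
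is onto. Surjectivity is stable under small perturbations in norm. By $\Gamma$-compactness we may therefore replace $T$ by its composite with the projection onto a submodule $P\subset Z_0$ of finite type.

It follows that $H^q(C_1)$ is the cokernel of the projection
$$\{(z,w)\in P\oplus R:\ Tz=\mathrm{pr}_1w\}\longrightarrow P .$$
Restrict this projection to the orthogonal complement of its kernel. The cokernel is unchanged, and the source now has finite type because it injects into $P$. ∎

**6.3. Torsion.** The injective elements of $N$ form an Ore set [Lü, Theorem 8.22]. In particular, finitely many of them have a common injective right multiple. A right $N$-module is *torsion* if each of its elements is killed by an injective element. Torsion modules are stable under submodules, quotients and extensions, and they have dimension zero [Lü, Theorem 8.29].

**6.4. Lemma.** *On a compact Hausdorff space, a sheaf of $N$-modules with torsion stalks has torsion cohomology groups.*

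**Proof.** Represent a class by a Čech cocycle on a finite cover. Shrink the cover so that each component is defined near the closure of its domain. Each component is killed locally by an injective element. By compactness and 6.3, a single injective element kills the whole cocycle. ∎
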